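\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks]{hyperref}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\def\Gh{{\widehat G}}
\def\HS{{\mathtt{HS}}}
\def\op{{\mathtt{op}}}
\def\fg{{\mathfrak g}}
\def\ft{{\mathfrak t}}
\def\jp#1{{\langle #1\rangle}}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Alt}{Alt}
\DeclareMathOperator{\spn}{span}
\DeclareMathOperator{\dist}{dist}

\begin{document}
\title[Maximal Hardy-Littlewood inequalities]{Maximal Hardy-Littlewood, Hausdorff-Young-Paley inequalities, and the size of Fourier coefficients on compact simple Lie groups}
\author{Claude}
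\date{Autonomous unpublished manuscript}

\begin{abstract}
We strengthen the Hardy-Littlewood inequality of Akylzhanov, Nursultanov and Ruzhansky on compact simple Lie groups. Below an explicit critical exponent, the Fourier coefficients may be replaced by their least decreasing majorant. We also extend the Hausdorff-Young-Paley inequality with power weights beyond the conjugate exponent. The resulting range includes its endpoint and is optimal for every simple group, except possibly in type $B_m$, $m\ge3$. Both results follow from an estimate for the $L^2$-$L^q$ norm of the projection onto an arbitrary irreducible representation. In types $A$, $D$, $E$ and $G$ this estimate is two-sided, for all $q\ge 2$ and all highest weights. Applications to Paley weights and $L^p$-$L^q$ multipliers are given.
\end{abstract}
\maketitle

\section{Introduction}

How large can the Fourier coefficients of an $L^p$ function be? On the circle, Hardy and Littlewood \cite{HL} proved that $\sum_k(1+|k|)^{p-2}|\widehat f(k)|^p\le C\|f\|_p^p$ for $1<p\le2$. Akylzhanov, Nursultanov and Ruzhansky \cite{ANR} extended this to compact homogeneous manifolds. On a compact Lie group $G$ of dimension $n$ their inequality reads
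\begin{equation}\label{ANR}
\sum_{\pi\in\Gh}d_\pi^2\jp\pi^{n(p-2)}a_f(\pi)^p\le C\|f\|_p^p,
\qquad a_f(\pi):=\frac{\|\widehat f(\pi)\|_\HS}{\sqrt{d_\pi}}.
\end{equation}
Here $d_\pi$ is the degree of $\pi$, and $(I-\Delta_G)^{1/2}$ acts on its matrix coefficients by the scalar $\jp\pi$.

We show that on a simple group much more is true. For example, on ${\rm SU}(m)$,
\begin{equation}\label{MAX}
\sum_{\pi\in\Gh}d_\pi^2\jp\pi^{n(p-2)}\Big(\sup_{\jp\tau\ge\jp\pi}a_f(\tau)\Big)^p\le C\|f\|_p^p
\end{equation}
holds for $1<p<\frac{2m}{2m-1}$ and fails for $p>\frac{2m}{2m-1}$. On the circle, a single exponential shows that \eqref{MAX} fails for every $p>1$. Our results are as follows.

\begin{itemize}
\item \emph{Hardy-Littlewood inequality}: For every simple $G$ and every $1<p<2$, the $\ell^p$-means over dyadic blocks implicit in \eqref{ANR} can be replaced by $\ell^b$-means for all $b<b_G(p)$. The exponent $b_G(p)$ is explicit and exceeds $p'$. For small $p$ we obtain \eqref{MAX}.
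\item \emph{Paley inequality}: For these small $p$ we characterise all admissible weights.
\item \emph{Hausdorff-Young-Paley inequality}: For power weights, the range $p\le b\le p'$ of \cite{ANR} extends to $p\le b\le b_G(p)$.
\item \emph{Sharpness}: Outside type $B_m$, $m\ge3$, we prove that $b_G(p)$ cannot be increased.
\item \emph{Individual coefficients}: In types $A,D,E,G$ we determine $\sup\{a_f(\pi):\|f\|_p\le1\}$ for all $\pi$ and all $1\le p\le2$, up to constants independent of $\pi$.
\item \emph{$L^p$-$L^q$ Fourier multipliers}: We weaken the sufficient condition of \cite{ANR} to one that is also necessary for certain classes of central multipliers.
\end{itemize}

Let us place these results in the literature. The inequalities of \cite{ANR} have analogues on locally compact groups \cite{AR}, compact quantum groups \cite{You} and compact hypergroups \cite{KR}. Their proofs interpolate between $L^1$ and $L^2$. We use a third endpoint, which is a restriction theorem. The link between restriction theorems and weighted Fourier inequalities is well known on $\mathbb R^n$, see \cite{DGT}.

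The restriction theorem we need bounds the $L^q$-norms of matrix coefficients. On ${\rm SU}(2)$ it is Sogge's theorem \cite{Sog}. In higher rank, Marshall \cite{Mar} found the sharp exponents on symmetric spaces, with a logarithmic loss at the critical $q$, for spectral parameters in a cone away from the walls of the Weyl chamber. Mockenhaupt \cite{Moc} had treated the Euclidean analogue. Harris, Hou and Huang \cite{HHH} recently obtained the endpoint in the noncompact and Euclidean cases, under the same regularity assumption. Without that assumption, Zhang \cite{Zha} proved Marshall's bound on simple groups of rank $r$ for $q>4n/(n-r)$. These estimates do not give the true size near the walls, and it is the representations near the walls that determine the range of \eqref{MAX}. Theorem \ref{THM:single} covers all representations, with no logarithmic loss.

Our proof follows the Stein-Tomas scheme \cite{Tom,Ste}, and the lower bounds are examples of Knapp type. As in \cite{Mar,HHH}, we decompose a kernel according to the distances from the root hyperplanes. Two further steps give uniformity in the highest weight. We choose the partition of unity so that the spectrum of every piece avoids the walls, and we split the Weyl numerator into spectrally localised clusters. The second step is a localised form of the rootwise estimate of Brumley, Marshall, Matz and Peterson \cite{BMMP} and of Li and Zhang \cite{LZ}. Like the proof in \cite{LZ}, it uses partial antisymmetrisation and divided differences.

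Section \ref{SEC:main} states the results, and Remark \ref{REM:open} lists what remains open. Section \ref{SEC:mult} treats multipliers. The proofs are in Section \ref{SEC:proofs}, apart from an inequality for root systems proved in Appendix \ref{APP}.

Constants in $\lesssim$ and $\cong$ depend only on $G$, its metric and the exponents. In particular they never depend on a representation.

\section{Main results}\label{SEC:main}

\subsection{Notation and Hardy-Littlewood inequalities}

Let $G$ be a compact connected semisimple Lie group of dimension $n$, with a bi-invariant metric and Haar probability measure. We call $G$ simple if its Lie algebra is simple. We write $\widehat f(\pi)=\int_Gf(g)\pi(g)^*dg$. The Plancherel measure gives mass $d_\pi^2$ to $\pi$, and Weyl's law says that
\begin{equation}\label{Weyl}
\sum_{\jp\pi\le R}d_\pi^2\cong R^n,\qquad R\ge1.
\end{equation}
For $j\ge0$ let $I_j=\{\pi\in\Gh:2^j\le\jp\pi<2^{j+1}\}$, and put
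$$
M_{j,b}f=\Big(2^{-jn}\sum_{\pi\in I_j}d_\pi^2\,a_f(\pi)^b\Big)^{1/b},\qquad
M_{j,\infty}f=\sup_{\pi\in I_j}a_f(\pi).
$$
By H\"older's inequality these means increase with $b$, up to constants.

For simple $G$ we define $q_G$ by the following table, where $m\ge2$, and $m\ge4$ in type $D$:
$$
\renewcommand{\arraystretch}{1.4}
\begin{array}{c|cccccccc}
G&A_{m-1}&B_m,\ C_m&D_m&E_6&E_7&E_8&F_4&G_2\\\hline
q_G&2m&2m+1&2m-1+\frac1{m-1}&\frac{31}4&\frac{212}{27}&\frac{27}4&5&\frac{18}5
\end{array}
$$
For $1\le p\le2$ we then define $b_G(p)\in[2,\infty]$ by
\begin{equation}\label{bG}
\frac1{b_G(p)}=\max\Big\{0,\ \frac{q_G/p'-1}{q_G-2}\Big\}.
\end{equation}
Note that $b_G(p)>p'$ for $1<p<2$, and that $b_G(p)=\infty$ exactly when $p'\ge q_G$.

\begin{thm}[Hardy-Littlewood inequalities]\label{THM:HL}
Let $G$ be simple and $1<p<2$.
\begin{enumerate}
\item If $p\le b<b_G(p)$, then
\begin{equation}\label{HLb}
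\sum_{j\ge0}2^{jn(p-1)}(M_{j,b}f)^p\lesssim\|f\|_p^p.
\end{equation}
\item If $p'>q_G$, then \eqref{HLb} holds with $b=\infty$, and \eqref{MAX} holds.
\item Suppose that $G$ is not of type $B_m$, $m\ge3$. Then \eqref{HLb} fails for $b>b_G(p)$, and \eqref{MAX} fails for $p'<q_G$.
\end{enumerate}
\end{thm}

Inequality \eqref{ANR} is the weakest case $b=p$ of \eqref{HLb}.

\subsection{Paley and Hausdorff-Young-Paley inequalities}

The Paley inequality of \cite{ANR} asserts \eqref{Paley} below for $\varphi$ in weak $\ell^1$ of the Plancherel measure. For small $p$ we can give the exact condition.

\begin{thm}[Paley inequality]\label{THM:Paley}
Let $G$ be simple, $q_G<p'<\infty$, and $\varphi:\Gh\to[0,\infty)$. Then
\begin{equation}\label{Paley}
\sum_{\pi\in\Gh}d_\pi^2\,\varphi(\pi)^{2-p}a_f(\pi)^p\le C\|f\|_p^p
\end{equation}
holds for some $C$ and all $f$ if and only if
$\ \sup_j2^{-jn(p-1)}\sum_{\pi\in I_j}d_\pi^2\varphi(\pi)^{2-p}<\infty$.
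\end{thm}

For $p\le b\le p'$, the next inequality is the Hausdorff-Young-Paley inequality of \cite{ANR} with $\varphi(\pi)=\jp\pi^{-n}$.

\begin{thm}[Hausdorff-Young-Paley inequality]\label{THM:HYP}
Let $G$ be simple, $1<p\le2$ and $p\le b\le\infty$. If $b\le b_G(p)$, then
\begin{equation}\label{HYP}
\Big(\sum_{\pi\in\Gh}d_\pi^2\Big(\jp\pi^{n(\frac1{p'}-\frac1b)}a_f(\pi)\Big)^b\Big)^{1/b}\lesssim\|f\|_p,
\end{equation}
with a supremum when $b=\infty$. Conversely, if $G$ is not of type $B_m$, $m\ge3$, then \eqref{HYP} implies $b\le b_G(p)$. In type $B_m$ it implies the same condition with $2m+\frac2{2m-1}$ in place of $q_G$.
\end{thm}

\begin{rem}
Simplicity is essential. Suppose that $G$ has a quotient of dimension $n_1$, with $0<n_1<n$. Testing \eqref{HYP} on the heat kernel of the quotient at time $R^{-2}$ gives $R^{(n-n_1)(1/p'-1/b)}\lesssim1$, which forces $b\le p'$.
\end{rem}

\subsection{The size of an individual Fourier coefficient}

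For $2\le q\le\infty$ put
$$C_q(\pi)=\sup\{a_f(\pi):\|f\|_{q'}\le1\}.$$
The projection $P_\pi f=d_\pi f*\chi_\pi$ satisfies $\|P_\pi f\|_2=d_\pi a_f(\pi)$. By duality, $\|P_\pi\|_{L^2\to L^q}=d_\pi C_q(\pi)$.

We identify the Lie algebra $\fg$ with its dual by the inner product $(\cdot,\cdot)$. Let $\ft$ be a Cartan subalgebra, $r=\dim\ft$, $\Phi^+\subset\ft$ the positive roots, $N=|\Phi^+|$, and $W$ the Weyl group. Thus $n=r+2N$. For $\xi\in\ft$ and a root $\gamma$ we write $\xi_\gamma=|(\xi,\gamma^\vee)|$. Unmarked products run over $\gamma\in\Phi^+$. Let $\lambda=\lambda(\pi)$ be the highest weight of $\pi$ plus the half-sum $\rho$ of the positive roots. Then
$$\lambda_\gamma\ge1,\qquad d_\pi\cong\prod\lambda_\gamma,\qquad\jp\pi\cong|\lambda|.$$

A \emph{flat} is the intersection of $\Phi^+$ with a linear subspace of $\ft$. For flats $\Psi$ and $L$ we set
$$
x(\Psi,L)=|\Phi^+\setminus(\Psi\cup L)|,\qquad
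y(\Psi,L)=\dim\Psi^\perp+|\Phi^+\setminus\Psi|+|L\cap\Psi^\perp|,
$$
where $\Psi^\perp$ is taken in $\ft$. Number the simple roots so that the numbers $t_j=\lambda_{\alpha_j}$ satisfy $t_1\le\dots\le t_r$, and put $t_0=1$. Let $L_j$ be the flat spanned by $\alpha_1,\dots,\alpha_j$, with $L_0=\emptyset$.

\begin{thm}\label{THM:single}
Let $G$ be semisimple and $2\le q\le\infty$. For every $\pi\in\Gh$,
\begin{equation}\label{single}
C_q(\pi)\lesssim\jp\pi^{-n/q}\max_{\Psi_1\supset\dots\supset\Psi_r}\ \prod_{j=1}^r
\Big(\frac{t_j}{t_{j-1}}\Big)^{\frac1qy(\Psi_j,L_{j-1})-\frac12x(\Psi_j,L_{j-1})},
\end{equation}
the maximum being over weakly decreasing chains of flats. If all simple factors of $G$ are of type $A$, $D$, $E$ or $G$, then the two sides are comparable.
\end{thm}

For example, on ${\rm SU}(3)$ there are two critical exponents, $\frac{10}3$ and $6$:
$$C_q(\pi)\cong t_2^{-8/q}\,t_1^{(5/q-3/2)_+}\,(t_2/t_1)^{(6/q-1)_+}.$$

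\begin{cor}\label{COR}
Let $G$ be simple. For every $\pi\in\Gh$,
\begin{align}
C_q(\pi)&\lesssim\jp\pi^{-n/q},&&q\ge q_G,\label{decay}\\
\|P_\pi\|_{L^2\to L^q}&\lesssim\jp\pi^{\max\{N-\frac nq,\ N(\frac12-\frac1q)\}},&&q\ge2.\label{Marshall}
\end{align}
\end{cor}

Estimate \eqref{Marshall} is Marshall's bound for groups, without the regularity assumption and without the logarithm.

\begin{proof}
For $q\ge q_G$ all exponents in the product in \eqref{single} are nonpositive, by Proposition \ref{PROP:roots}. This gives \eqref{decay}. Next, $d_\pi\cong\prod_j(t_j/t_{j-1})^{N-|L_{j-1}|}$, and for fixed $\Psi$ the number $N-|L|+y/q-x/2$ is largest when $L=\emptyset$. In that case $y\le(1+r/N)x$ by Proposition \ref{PROP:roots}, and $0\le x\le N$. This gives \eqref{Marshall}.
\end{proof}

\begin{rem}\label{REM:open}
Three points remain open. In type $B_m$, $m\ge3$, we only locate the critical exponent of \eqref{decay} in $[2m+\frac2{2m-1},\,2m+1]$. In types $B$, $C$, $F$ we do not claim that \eqref{single} is sharp for every $\pi$ and $q$. For $p'\le q_G$ we do not decide the borderline case $b=b_G(p)$ of \eqref{HLb}, although \eqref{HYP} holds there. Also, unlike \cite{ANR}, we treat only groups and not general homogeneous manifolds.
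\end{rem}

\section{$L^p$-$L^q$ boundedness of Fourier multipliers}\label{SEC:mult}

\begin{thm}\label{THM:mult}
Let $G$ be simple, $1<p\le2\le q<\infty$, and $\frac1b=1-\frac1{b_G(p)}-\frac1{b_G(q')}$. If $\widehat{Af}(\pi)=\sigma_A(\pi)\widehat f(\pi)$, then
\begin{equation}\label{mult}
\|A\|_{L^p\to L^q}\lesssim\sup_{j\ge0}2^{jn(\frac1p-\frac1q)}\Big(2^{-jn}\sum_{\pi\in I_j}d_\pi^2\|\sigma_A(\pi)\|_\op^b\Big)^{1/b}.
\end{equation}
For $p'\ge q_G$ the two sides are comparable if $q=2$ and $\sigma_A$ is scalar, and also if $q\ge q_G$ and $\sigma_A$ is scalar and nonnegative.
\end{thm}

Put $\frac1u=\frac1p-\frac1q$. Unless $p=q=2$ we have $b<u$. By \eqref{Weyl}, the right side of \eqref{mult} is then dominated by the weak $\ell^u$-norm of $\|\sigma_A(\pi)\|_\op$, which is the bound of \cite{ANR}.

\begin{proof}
We have $|(Af,g)_{L^2}|\le\sum_\pi d_\pi^2\|\sigma_A(\pi)\|_\op\, a_f(\pi)a_g(\pi)$. Apply H\"older's inequality on each $I_j$ with exponents $b$, $b_G(p)$, $b_G(q')$. Then apply the Cauchy-Schwarz inequality in $j$, together with \eqref{square} below for $f$ and for $g$. This proves \eqref{mult}.

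The heat kernel $h_j$ at time $4^{-j}$ has $\|h_j\|_1=1$ and, by \eqref{Weyl}, $\|h_j\|_\infty\lesssim2^{jn}$. Hence
\begin{equation}\label{heat}
\|h_j\|_p\lesssim2^{jn/p'},\qquad a_{h_j}(\pi)\cong1\quad(\pi\in I_j).
\end{equation}
In the two cases listed, $b=2$ and $b=1$. The reverse inequalities follow by evaluating $\|Ah_j\|_2$ and $(Ah_j,h_j)_{L^2}$, respectively.
\end{proof}

\section{Proofs}\label{SEC:proofs}

We first prove Theorem \ref{THM:single}, and then deduce Theorems \ref{THM:HL}--\ref{THM:HYP} from it.

\subsection{A reformulation of Theorem \ref{THM:single}}

A \emph{scale} is a function $s:\Phi^+\to[1,\infty)$ such that every set $\{\gamma:s_\gamma\ge t\}$ is a flat. We set $s_{-\gamma}=s_\gamma$ and
$$
s^*_\beta=\max_{(\gamma,\beta)\ne0}s_\gamma,\qquad
B_s={\rm conv}\{\pm s_\gamma\gamma\},\qquad
\|H\|_s=\max_\gamma s_\gamma|(\gamma,H)|\quad(H\in\ft).
$$
For $\nu\in W\lambda$ define
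$$
S(\nu,s)=\prod\min\Big(1,\frac{s_\gamma}{\nu_\gamma}\Big),\qquad
V(\nu,s)=|B_s|\prod s_\gamma\max(\nu_\gamma,s_\gamma^*).
$$
Both quantities are unchanged when $W$ acts simultaneously on $\nu$ and $s$. We claim that the square of the right side of \eqref{single} is comparable to
\begin{equation}\label{Xi}
\Xi:=\sup_sS(\lambda,s)V(\lambda,s)^{-2/q}.
\end{equation}

Put $\Psi(t)=\{\gamma:s_\gamma>t\}$, and $L(t)=L_{j-1}$ for $t_{j-1}\le t<t_j$. We have $\lambda_\gamma\cong t_j$ for $\gamma\in L_j\setminus L_{j-1}$. Choosing a basis of roots adapted to the flats $\Psi(t)$ shows that $|B_s|\cong\exp\int_1^\infty\dim\spn\Psi(t)\frac{dt}t$. Counting, for each $t$, the factors that exceed $t$, we get
$$
S(\lambda,s)\cong\exp\Big(-\int_1^{t_r}x(\Psi(t),L(t))\frac{dt}t\Big),\qquad
V(\lambda,s)\gtrsim\exp\int_1^{t_r}\big(n-y(\Psi(t),L(t))\big)\frac{dt}t.
$$
The second relation is an equivalence if $s\le t_r$. On each interval $[t_{j-1},t_j)$, replace $\Psi(t)$ by the value that maximises $2y/q-x$ among those it takes there. Since $t_r\cong\jp\pi$, this bounds $\Xi$ from above as claimed. Conversely, a chain $(\Psi_j)$ arises from the scale $s_\gamma=\max(\{1\}\cup\{t_j:\gamma\in\Psi_j\})$. This proves the claim.

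\subsection{Proof of Theorem \ref{THM:single}: the upper bound}

Write
$$e_\xi(H)=e^{i(\xi,H)},\qquad\varpi(H)=\prod(\gamma,H),\qquad\Alt U(H)=\sum_{w\in W}\det(w)U(wH).$$
The spectrum of a function on $\ft$ is the support of its Fourier transform. Let $\phi$ be the Fourier transform of an even smooth probability density supported in $[-2,-1]\cup[1,2]$. Fix a large constant $K=K(G)$ and put
$$F(H)=\prod\phi\big((\gamma,H)/K\big).$$
This function is $W$-invariant. Let $D=(N+1)^2$, and let $\mathcal S$ be the set of scales with values in $\{K^{Dk}:k=0,1,\dots\}$.

\begin{lem}\label{LEM:partition}
For each $\lambda$ there are Schwartz functions $F_s$, $s\in\mathcal S$, with compact spectra $\Sigma_s$, such that:
\begin{enumerate}
\item $\sum_{s\le R}F_s\to F$ boundedly and almost everywhere as $R\to\infty$;
\item $|F_s(H)|\le C_l(1+\|H\|_s)^{-l}\prod|s_\gamma(\gamma,H)|^2$ for every $l$;
\item $(\nu+\xi)_\beta\cong\max(\nu_\beta,s_\beta^*)$ for $\nu\in W\lambda$, $\xi\in\Sigma_s$ and $\beta\in\Phi^+$;
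\item the sets $\Sigma_s$ have bounded overlap.
\end{enumerate}
All constants are independent of $\lambda$.
\end{lem}

\begin{proof}
Divide $[0,D)$ into $N+1$ intervals of length $N+1$. One of them, say $[a,a+N+1)$, contains none of the $N$ numbers $\log_K\lambda_\beta$ modulo $D$. List the positive roots as $\gamma_1,\dots,\gamma_N$ and set
$$z_{\gamma_i,0}=K^{-1},\qquad z_{\gamma_i,k}=K^{a+i+Dk}\quad(k\ge1).$$
The numbers $z_{\gamma,k}$ with $k\ge1$ are separated from one another, and from every $\lambda_\beta$, by a factor of at least $K$. For any function $\sigma_\gamma=K^{Dk(\gamma)}$ on $\Phi^+$, with integers $k(\gamma)\ge0$, put
$$\psi_\sigma(H)=\prod\Big[\phi\big(z_{\gamma,k(\gamma)}(\gamma,H)\big)-\phi\big(z_{\gamma,k(\gamma)+1}(\gamma,H)\big)\Big].$$
Let $\bar\sigma\in\mathcal S$ be defined by $\{\bar\sigma\ge t\}=\Phi^+\cap\spn\{\sigma\ge t\}$. Equivalently,
\begin{equation}\label{closure}
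\bar\sigma_\gamma=\min_{\text{flats }\Psi\not\ni\gamma}\ \max_{\beta\notin\Psi}\sigma_\beta.
\end{equation}
Then $\sigma\le\bar\sigma$, $\max\sigma=\max\bar\sigma$, $\sigma^*=\bar\sigma^*$ and $\|H\|_\sigma\cong\|H\|_{\bar\sigma}$. Define $F_s=\sum_{\bar\sigma=s}\psi_\sigma$.

Property (1) follows by telescoping in each factor. Since $\phi$ is even and Schwartz,
$$|\psi_\sigma(H)|\le C_l(1+\|H\|_\sigma)^{-l}\prod|\sigma_\gamma(\gamma,H)|^2.$$
This gives (2), because $\sum_{\sigma\le s}\prod(\sigma_\gamma/s_\gamma)^2\lesssim1$.

A point in the spectrum of $\psi_\sigma$ has the form $\xi=\sum c_\gamma\gamma$, where $z\le|c_\gamma|\le2z$ for $z=z_{\gamma,k(\gamma)}$ or $z=z_{\gamma,k(\gamma)+1}$. In particular $|c_\gamma|\cong\sigma_\gamma$. In the sum
$$(\nu+\xi,\beta^\vee)=(\nu,\beta^\vee)+\sum_\gamma c_\gamma(\gamma,\beta^\vee),$$
the largest term exceeds each of the others in modulus by a factor of at least $K/6$. For large $K$ this proves (3). In the same way, for every flat $\Psi\ne\Phi^+$,
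$$1+\dist(\xi,\spn\Psi)\cong\max_{\beta\notin\Psi}\sigma_\beta.$$
By \eqref{closure}, $\xi$ therefore determines $\bar\sigma$ up to bounded factors. This proves (4).
\end{proof}

\begin{lem}\label{LEM:cluster}
For every scale $s$ we can write $\Alt e_\lambda=\sum_{\nu\in W\lambda}E_{\nu,s}$, where $E_{\nu,s}$ is a linear combination of the $e_{\nu'}$ with $\nu'\in W\lambda\cap(\nu+CB_s)$, and
$$|E_{\nu,s}(H)|\lesssim(1+\|H\|_s)^{rN}\prod\min\Big(1,\frac{\nu_\gamma}{s_\gamma}\Big).$$
\end{lem}

\begin{proof}
For $\nu=w\lambda$ and $1\le j\le r$ consider the flat
$$\Gamma_j(\nu)=\{\gamma\in\Phi^+\cap\spn(wL_j):s_\gamma\ge t_j\}.$$
Let $W_j(\nu)$ be the group generated by its reflections. Define linear maps on the span of the $e_\nu$ by
$$Q_je_\nu=\frac1{|W_j(\nu)|}\sum_{v\in W_j(\nu)}\det(v)e_{v\nu}.$$
Every $v\in W_j(\nu)$ preserves $\spn(wL_i)$ for $i\ge j$, so
\begin{equation}\label{stable}
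\Gamma_i(v\nu)=\Gamma_i(\nu),\qquad i\ge j.
\end{equation}
Thus the sets $W_j(\nu)\nu$ partition $W\lambda$, and $Q_j$ fixes $\Alt e_\lambda$. Now fix $\nu=w\lambda$ and put $E_0=e_\nu$, $E_j=Q_jE_{j-1}$ and $E_{\nu,s}=\det(w)E_r$. The functions $E_{\nu,s}$ sum to $\Alt e_\lambda$. By \eqref{stable}, $E_j$ is the signed average of $E_{j-1}$ over the single group $W_j(\nu)$.

Let $\|\cdot\|_j$ be the norm associated with the scale $\min(s,t_j)$, where $t_{r+1}=\infty$. It is $W_j(\nu)$-invariant, because each root system $\{s\ge t\}$ with $t\le t_j$ contains $\Gamma_j=\Gamma_j(\nu)$. At step $j$, a reflection in $\gamma\in\Gamma_j$ moves a frequency by $O(t_j)\gamma$. Hence all frequencies of $E_j$ lie in $\nu+CB_{\min(s,t_j)}$.

We prove by induction that
\begin{equation}\label{induct}
|E_{j-1}(H)|\lesssim c_j(1+\|H\|_j)^{(j-1)N},\qquad
c_1=1,\quad c_{j+1}=c_j\prod_{\gamma\in\Gamma_j}\frac{t_j}{\min(s_\gamma,t_{j+1})}.
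\end{equation}
The case $j=1$ is trivial. Assume \eqref{induct} for some $j\le r$. By the invariance of the norm, $g=e_{-\nu}E_j$ obeys the same bound. After a linear change of variables, $\|\cdot\|_j$ is comparable to the Euclidean norm and $g$ has spectrum in a fixed ball. So $g$ is reproduced by convolution with a fixed Schwartz function. It follows that its derivatives of any fixed order, along vectors of bounded $\|\cdot\|_j$-norm, obey the same bound too.

For $\gamma\in\Gamma_j$ the function $g$ vanishes on $\gamma^\perp$, so
$$\frac{g(H)}{t_j(\gamma,H)}=\frac1{|\gamma|^2}\int_0^1(\partial_{\gamma/t_j}g)\Big(H-u\frac{(\gamma,H)}{|\gamma|^2}\gamma\Big)\,du.$$
Here $\|\gamma/t_j\|_j\lesssim1$. The linear map in the argument is a convex combination of the identity and the reflection in $\gamma$, so it is a contraction for $\|\cdot\|_j$. The quotient therefore satisfies the same derivative bounds as $g$, and it still vanishes on the other hyperplanes. Dividing successively by all roots of $\Gamma_j$ gives
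$$|E_j(H)|\lesssim c_j(1+\|H\|_j)^{(j-1)N}\prod_{\gamma\in\Gamma_j}t_j|(\gamma,H)|\le c_{j+1}(1+\|H\|_{j+1})^{jN}.$$
This completes the induction.

Finally, given $\gamma$, let $i$ be the first index with $\gamma\in\spn(wL_i)$, so that $\nu_\gamma\cong t_i$. The factors that $\gamma$ contributes to $c_{r+1}$ telescope to $\min(1,t_i/s_\gamma)$.
\end{proof}

We now pass from $\ft$ to $G$ by a local form of the wrapping map of Dooley and Wildberger \cite{DW}. Near $0$, the function $F$ is the restriction to $\ft$ of the smooth invariant function $(\det\phi(iK^{-1}\ad X))^{1/2}$ on $\fg$. Fix an invariant $\eta\in C_c^\infty(\fg)$, supported in a small ball, such that $\eta F=1$ near $0$. Let $J^2$ be the Jacobian of the exponential map, with $J(0)=1$. For a smooth function $U$ on $\ft$, let $k_U$ be the invariant function on $\fg$ extending $\Alt U/\varpi$. Let $T_U$ be convolution on $G$ with the class function
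$$\exp X\mapsto\eta(X)k_U(X)/J(X),$$
extended by zero outside the image of the ball.

If $U=\int_\ft e_\xi\,u(\xi)\,d\xi$, with $u\in C_c^\infty$ supported off the walls, then
\begin{equation}\label{two}
\|T_U\|_{L^1\to L^\infty}\lesssim\sup|U/\varpi|,\qquad
\|T_U\|_{L^2\to L^2}\lesssim\sup|u/\varpi|.
\end{equation}
The first bound is clear. For the second, put $\Theta_\xi(X)=\int_Ge^{i(\Ad_g\xi,X)}dg$. Harish-Chandra's formula \cite{HC} and Weyl's character formula give
$$\Theta_\xi(H)=c\,\frac{\Alt e_\xi(H)}{\varpi(\xi)\varpi(H)},\qquad J(X)\chi_\tau(\exp X)=d_\tau\Theta_{\lambda(\tau)}(X).$$
By the first identity and Weyl's integration formula on $\fg$, the Euclidean Fourier transform of $k_U$ is the invariant extension of a constant multiple of $\Alt u/\varpi$. By the second, the eigenvalue of $T_U$ on the coefficients of $\tau$ is a constant multiple of the Euclidean Fourier transform of $\eta k_U$ at $\lambda(\tau)$. Since $\widehat\eta\in L^1(\fg)$, the second bound in \eqref{two} follows.

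Put $U_0=F\Alt e_\lambda$. On a fixed neighbourhood of the identity, the kernel of $T_{U_0}$ is a fixed nonzero multiple of $\chi_\pi$. Also $a_f(\pi)^2=d_\pi^{-1}(f*\chi_\pi,f)_{L^2}$. Splitting $f$ into boundedly many pieces of small support, we see that $C_q(\pi)^2\lesssim\Xi$ will follow from
\begin{equation}\label{goal}
\|T_{U_0}\|_{L^{q'}\to L^q}\lesssim d_\pi\Xi.
\end{equation}

For $\nu\in W\lambda$ and $s\in\mathcal S$ let $U_{\nu,s}=E_{\nu,s}F_s=\int e_\xi\,u_{\nu,s}(\xi)\,d\xi$. Note that
$$\prod s_\gamma\min(1,\nu_\gamma/s_\gamma)\cong d_\pi S(\nu,s).$$
Lemma \ref{LEM:partition}(2) and Lemma \ref{LEM:cluster} thus give
\begin{equation}\label{space}
\Big|\frac{U_{\nu,s}(H)}{\varpi(H)}\Big|\lesssim d_\pi S(\nu,s)\prod\frac{s_\gamma|(\gamma,H)|}{(1+s_\gamma|(\gamma,H)|)^2}.
\end{equation}
They also give $|u_{\nu,s}|\lesssim\|U_{\nu,s}\|_{L^1(\ft)}\lesssim|B_s|^{-1}\prod\min(1,\nu_\gamma/s_\gamma)$. The frequencies $\nu'$ of $E_{\nu,s}$ satisfy $|\nu'_\beta-\nu_\beta|\lesssim s^*_\beta$. Hence, by Lemma \ref{LEM:partition}(3), $|\varpi|\cong\prod\max(\nu_\gamma,s_\gamma^*)$ on the support of $u_{\nu,s}$. Consequently
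\begin{equation}\label{freq}
|u_{\nu,s}/\varpi|\lesssim d_\pi S(\nu,s)V(\nu,s)^{-1}.
\end{equation}

Consider the analytic family of finite sums
$$U^z=\sum_{\nu\in W\lambda}\ \sum_{s\in\mathcal S,\ s\le R}V(\nu,s)^{z-2/q}\,U_{\nu,s},\qquad0\le\operatorname{Re}z\le1.$$
The products in \eqref{space} have a bounded sum over $s$, since each $s_\gamma$ lies in a geometric progression. So \eqref{two} gives $\|T_{U^z}\|_{L^1\to L^\infty}\lesssim d_\pi\Xi$ for $\operatorname{Re}z=0$. The supports of the $u_{\nu,s}$ have bounded overlap by Lemma \ref{LEM:partition}(4). So \eqref{two} and \eqref{freq} give $\|T_{U^z}\|_{L^2\to L^2}\lesssim d_\pi\Xi$ for $\operatorname{Re}z=1$. Stein's interpolation theorem \cite{Ste} yields the same bound from $L^{q'}$ to $L^q$ at $z=2/q$, uniformly in $R$. As $R\to\infty$, these kernels converge boundedly and almost everywhere to that of $T_{U_0}$, by Lemma \ref{LEM:partition}(1). This proves \eqref{goal}, and hence \eqref{single}.\qed

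\subsection{Proof of Theorem \ref{THM:single}: the lower bound}\label{SEC:lower}

We show that
\begin{equation}\label{lower}
C_q(\pi)^2\gtrsim S(\lambda,s)V(\lambda,s)^{-2/q}
\end{equation}
for every scale $s$ with the property
\begin{equation}\label{triangle}
s_\delta^*\ge\max(s_\beta,s_\gamma)\quad\text{whenever $\beta$, $\gamma$ and $\delta=\beta\pm\gamma$ are roots.}
\end{equation}
In types $A,D,E,G$ the sum of two orthogonal roots is never a root. There $\delta$ is orthogonal to neither $\beta$ nor $\gamma$, so every scale satisfies \eqref{triangle}, and the theorem follows. The case $s\equiv1$ corresponds to the classical example of the highest weight coefficient, cf.\ \cite{GT}.

Write $\fg=\ft\oplus\bigoplus_{\gamma\in\Phi^+}\fg_\gamma$, with real root planes $\fg_\gamma=\fg_{-\gamma}$. Put $\Lambda_\gamma=\max(\lambda_\gamma,s_\gamma^*)$ and
$$\Omega_s=B_s\times\prod\{Y\in\fg_\gamma:|Y|^2\le s_\gamma\Lambda_\gamma\}.$$
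This convex body increases with $s$, and $|\Omega_s|\cong V(\lambda,s)$.

Suppose first that $\max s\le\lambda_\gamma$ for some $\gamma$, and that $X\in\fg_\gamma$ has $|X|^2\le s_\gamma/\lambda_\gamma$. We claim that
\begin{equation}\label{bracket}
[X,\lambda]\in C\Omega_s,\qquad[X,\Omega_s]\subset C\Omega_s.
\end{equation}
Indeed, $[X,\lambda]$ and $[X,B_s]$ lie in $\fg_\gamma$ and have size $O(\sqrt{s_\gamma\lambda_\gamma})$. The bracket of $X$ with $\Omega_s\cap\fg_\gamma$ lies in $\mathbb R\gamma$ and has size $O(s_\gamma)$. For $\beta\ne\gamma$, the bracket with $\fg_\beta$ has components in the planes $\fg_\delta$ with $\delta=\beta\pm\gamma$, so we need $s_\beta s_\gamma\Lambda_\beta\lesssim s_\delta\lambda_\gamma\Lambda_\delta$. This is the product of the three inequalities
$$\min(s_\beta,s_\gamma)\le s_\delta,\qquad
\max(s_\beta,s_\gamma)\le\min(\lambda_\gamma,\Lambda_\delta),\qquad
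\Lambda_\beta\lesssim\max(\lambda_\gamma,\Lambda_\delta).$$
The first holds for every scale, the second uses \eqref{triangle}, and the third uses $\lambda_\beta\lesssim\lambda_\gamma+\lambda_\delta$. This proves \eqref{bracket}. Summing the exponential series, we find that $\Ad_{\exp X}$ maps $\lambda+C_1\Omega_s$ into $\lambda+C_2\Omega_s$, where $C_2$ depends only on $C_1$ and $G$.

Now let $s$ be any scale satisfying \eqref{triangle}. Order the positive roots so that $\lambda_{\gamma_1}\le\dots\le\lambda_{\gamma_N}$. For a small fixed $\varepsilon>0$ let $\mathcal U\subset G$ consist of the elements
$$g=\exp X_N\cdots\exp X_1\exp H,\qquad H\in\ft,\quad X_i\in\fg_{\gamma_i},\quad|X_i|^2\le\varepsilon\min(1,s_{\gamma_i}/\lambda_{\gamma_i}).$$
The $X_i$ are local coordinates on $G/\exp\ft$, so $|\mathcal U|\cong S(\lambda,s)$. The scales $\min(s,\lambda_{\gamma_i})$ increase with $i$ and satisfy \eqref{triangle}. Applying the previous paragraph to them in turn, we obtain
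\begin{equation}\label{orbit}
\Ad_g(\lambda+\Omega_1)\subset\lambda+C\Omega_s,\qquad g\in\mathcal U,
\end{equation}
where $\Omega_1$ belongs to the constant scale $1$.

Let $v$ be a unit highest weight vector. By $\mathfrak{sl}_2$-theory, $\|d\pi(X)v\|\lesssim\lambda_\gamma^{1/2}|X|$ for $X\in\fg_\gamma$. Hence $\|d\pi(X)v-i(\lambda,X)v\|\lesssim\sup_{\xi\in\Omega_1}(\xi,X)$ for all $X\in\fg$. By \eqref{orbit}, the vectors $v_g=\pi(g)v$ satisfy
\begin{equation}\label{variance}
\|d\pi(X)v_g-i(\lambda,X)v_g\|\lesssim\sup_{\xi\in\Omega_s}(\xi,X),\qquad g\in\mathcal U.
\end{equation}
Let $\mathcal O$ be the set of $X$ for which this supremum is at most a small constant. Then $|\mathcal O|\cong V(\lambda,s)^{-1}$, and
$$\|e^{-i(\lambda,X)}\pi(\exp X)v_g-v_g\|\le\tfrac12,\qquad X\in\mathcal O,\ g\in\mathcal U.$$
Define $f(\exp X)=e^{i(\lambda,X)}/|\exp\mathcal O|$ for $X\in\mathcal O$, and $f=0$ elsewhere. Then $\|\widehat f(\pi)^*v_g\|\ge\frac12$ for $g\in\mathcal U$. By Schur orthogonality,
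\begin{equation}\label{test}
a_f(\pi)^2=\int_G\|\widehat f(\pi)^*v_g\|^2dg\gtrsim S(\lambda,s),\qquad\text{while}\quad\|f\|_{q'}\cong V(\lambda,s)^{1/q}.
\end{equation}
This proves \eqref{lower}.\qed

\subsection{Proof of Theorems \ref{THM:HL}, \ref{THM:Paley} and \ref{THM:HYP}}

We start from the block estimate
\begin{equation}\label{block}
M_{j,b}f\lesssim2^{-jn/p'}\|f\|_p,\qquad1\le p\le2,\quad b\le b_G(p).
\end{equation}
For $p'\ge q_G$ and $b=\infty$ this is \eqref{decay}, and for $p=b=2$ it follows from Plancherel's identity. Complex interpolation of the linear map $f\mapsto(\widehat f(\pi)/\sqrt{d_\pi})_{\pi\in I_j}$ gives the case $b=b_G(p)$. H\"older's inequality gives all smaller $b$.

\medskip\noindent\emph{The Hardy-Littlewood and Paley inequalities.}
Under the hypotheses of Theorem \ref{THM:HL}(1) or (2), there is $p_1\in(p,2]$ with $b\le b_G(p_1)$. Give the integer $j\ge0$ the mass $2^{-jn}$, and consider the sublinear operator $Tf(j)=2^{jn}M_{j,b}f$. By \eqref{block}, $Tf(j)\lesssim2^{jn/u}\|f\|_u$ for $u=1$ and $u=p_1$. Summing a geometric series shows that $T$ is of weak type $(u,u)$ for both values. By the Marcinkiewicz theorem it is of strong type $(p,p)$, which is \eqref{HLb}.

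By \eqref{Weyl}, the left side of \eqref{MAX} is at most a constant times
$$\sum_j2^{jn(p-1)}\sum_{k\ge j}(M_{k,\infty}f)^p\lesssim\sum_k2^{kn(p-1)}(M_{k,\infty}f)^p.$$
So \eqref{HLb} with $b=\infty$ implies \eqref{MAX}. It also gives the sufficiency in Theorem \ref{THM:Paley} at once. The necessity there follows from \eqref{heat}.

\medskip\noindent\emph{The Hausdorff-Young-Paley inequality.}
The left side of \eqref{HYP} is comparable to the $\ell^b$-norm of the sequence $2^{jn/p'}M_{j,b}f$. For $p\le b<2$ it is therefore controlled by \eqref{HLb}.

For $b\ge2$, take $\psi\in C_c^\infty(0,\infty)$ equal to $1$ on $[1,2]$, and let $f_j=\psi(2^{-j}(I-\Delta_G)^{1/2})f$. We use the Littlewood-Paley inequality $\|(\sum|f_j|^2)^{1/2}\|_p\lesssim\|f\|_p$, valid for $1<p<\infty$ (see \cite{SS}). With Minkowski's inequality it gives $\sum\|f_j\|_p^2\lesssim\|f\|_p^2$ for $1<p\le2$. Applying \eqref{block} to $f_j$, we get
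\begin{equation}\label{square}
\sum_j\big(2^{jn/p'}M_{j,b}f\big)^2\lesssim\|f\|_p^2,\qquad1<p\le2,\quad b\le b_G(p).
\end{equation}
This implies \eqref{HYP} for $2\le b\le b_G(p)$.

\medskip\noindent\emph{Sharpness.}
Each of \eqref{HLb} and \eqref{HYP} implies the inequality in \eqref{block}. So does \eqref{MAX}, with $b=\infty$, by \eqref{Weyl}. We test this inequality on two families, with $t$ a large integer.

(a) Let $\omega$ be a nonzero highest weight, $L=\Phi^+\cap\omega^\perp$ and $\Psi=\emptyset$. Take $\lambda=\rho+t\omega$ and $s\equiv1$. Here $x=N-|L|$ and $y=n-x$, and the representation has Plancherel measure $\cong t^{2x}$.

(b) Let $\vartheta$ be the highest root, $L=\Phi^+\cap\vartheta^\perp$ and $\Psi=\{\vartheta\}$. Take $s_\vartheta=t$ and $s=1$ elsewhere. Property \eqref{triangle} holds in every type, because $\vartheta$ is long. Consider $\lambda=\rho+k\vartheta$ for $t\le k\le2t$. These points differ by elements of $B_s$, and their bodies $\Omega_s$ are comparable. Hence \eqref{variance} holds with a common phase, and one function $f$ satisfies \eqref{test} for all of them. Here $x=N-|L|-1$ and $y=n-x-3$, and the representations have total Plancherel measure $\cong t^{2x+3}$.

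In both cases $\|f\|_p\cong t^{(n-y)/p'}$. Moreover $a_f\gtrsim t^{-x/2}$ on a set of Plancherel measure $\cong t^{n-y+x}$, on which $\jp\pi\cong t$. Letting $t\to\infty$ in \eqref{block} gives $y/p'-x/2\le(y-x)/b$, that is,
$$\frac1b\ge\frac{q_0/p'-1}{q_0-2},\qquad q_0=\frac{2y}x.$$
For $A_{m-1},D_m,E_6,E_7,G_2$ we use (a) with $L$ of type $A_{m-2},D_{m-1},D_5,E_6,A_1$, so that $x=m-1$, $2m-2$, $16$, $27$, $5$, respectively. For $C_m,E_8,F_4$ we use (b), where $x=2m-2$, $56$, $14$. In all these cases $q_0=q_G$, and $B_2=C_2$ is included. For $B_m$ we use (a) with $L$ of type $B_{m-1}$, which gives $x=2m-1$ and $q_0=2m+\frac2{2m-1}$.\qed

\appendix
\section{An inequality for root systems}\label{APP}

\begin{prop}\label{PROP:roots}
Let $G$ be simple, let $\Psi$ be a flat, and let $L\ne\Phi^+$ be a flat spanned by simple roots. Then $2y(\Psi,L)\le q_G\,x(\Psi,L)$. Moreover, $y(\Psi,\emptyset)\le(1+r/N)\,x(\Psi,\emptyset)$.
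\end{prop}

\begin{proof}
Only the directions of the roots matter, so we rescale all roots to unit length. Types $B_m$ and $C_m$ then coincide. Write $y=x+z$, where
$$z=\dim\Psi^\perp+|L\setminus\Psi|+|L\cap\Psi^\perp|.$$
The first assertion is that $z\le\kappa_Gx$, with $\kappa_G=q_G/2-1$.

The reflection group $W_L$ of $L$ permutes $\Phi^+\setminus L$. Let $O$ be an invariant subset, and put
$$Q(H)=\sum_{\gamma\in O}(\gamma,H)^2,\qquad Q'(H)=\sum_{\gamma\in O\setminus\Psi}(\gamma,H)^2.$$
Let $E$ be $\ft$ or $\spn L$, and suppose that $Q$ is positive definite on $E$. We have $Q'=Q$ on $\Psi^\perp$. If $\beta\in L\setminus\Psi$ and $(\gamma,\beta)\ne0$, then $\gamma$ and its reflection in $\beta$ cannot both lie in the flat $\Psi$. Hence $2Q'(\beta)\ge Q(\beta)$. These two facts give
\begin{equation}\label{trace}
\dim(\Psi^\perp\cap E)+|L\setminus\Psi|+|L\cap\Psi^\perp|
\le\Tr\big(Q|_E^{-1}\,Q'|_E\big)+2\sum_{\beta\in L}\frac{Q'(\beta)}{Q(\beta)}
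=\sum_{\gamma\in O\setminus\Psi}\kappa(\gamma).
\end{equation}
Here $\kappa(\gamma)$ is the contribution of the term $(\gamma,H)^2$ of $Q'$. The function $\kappa$ is $W_L$-invariant and independent of $\Psi$, and $\sum_O\kappa=\dim E+2|L|$.

For $L=\emptyset$, $O=\Phi^+$ and $E=\ft$, the form $Q$ is scalar, so $\kappa\equiv r/N$. This proves the second assertion. For the first we may assume that $L$ has rank $r-1$, because enlarging $L$ increases $y$ and decreases $x$.

\smallskip\noindent\emph{Case 1: $W_L$ is transitive on $\Phi^+\setminus L$.}
This covers every $L$ in type $A$, as well as $D_{m-1},A_{m-1}\subset D_m$, $D_5\subset E_6$ and $E_6\subset E_7$. Take $O=\Phi^+\setminus L$ and $E=\ft$. Then $\kappa\equiv n/|O|-2$. In types $A_{m-1},D_m,E_6,E_7$ we have $|O|\ge m-1$, $2m-2$, $16$, $27$, respectively, which gives $\kappa\le\kappa_G$.

\smallskip\noindent\emph{Case 2: $B_{m-1}\subset B_m$, $E_7\subset E_8$, or $B_3,C_3\subset F_4$.}
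For $B_2$ this includes both choices of $L$. Here $L$ is irreducible and $E=\spn L=\vartheta^\perp$ for a positive root $\vartheta$. Let $z'$ be the left side of \eqref{trace}. For each $W_L$-orbit $O\ne\{\vartheta\}$ the form $Q$ is a positive scalar on $E$, so
$$z'|O|\le(r-1+2|L|)\,|O\setminus\Psi|.$$
Summing over these orbits gives
$$z'\le\frac{r-1+2|L|}{N-|L|-1}\,\big|\Phi^+\setminus(L\cup\Psi\cup\{\vartheta\})\big|.$$
The fraction equals $m-\frac12$, $\frac{133}{56}$ and $\frac{21}{14}$, respectively, which is $\kappa_G$ in each case. If $\vartheta\in\Psi$, then $z=z'\le\kappa_Gx$. Otherwise $z\le z'+1\le\kappa_G(x-1)+1\le\kappa_Gx$.

\smallskip\noindent\emph{Case 3: all other $L$, outside type $G_2$.}
Take $O=\Phi^+\setminus L$ and $E=\ft$. In an irreducible system with Coxeter number $h=2N/r$ we have $\sum_{\gamma>0}(\gamma,H)^2=\frac h2|H|^2$. Write $\ft=\ft_0\oplus\bigoplus_{i\ge1}\ft_i$, where $\ft_0=L^\perp$ and the $\ft_i$ are spanned by the components of $L$. Let $h_i$ be their Coxeter numbers, and put $h_0=0$. Then $Q$ is the scalar $(h-h_i)/2$ on $\ft_i$. With $\gamma^i$ the projection of $\gamma$ to $\ft_i$, we get
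$$\kappa(\gamma)=\sum_{i\ge0}\frac{2(h_i+1)}{h-h_i}|\gamma^i|^2\le\frac{2(h'+1)}{h-h'},\qquad h'=\max_ih_i.$$
Apart from $A_2\subset B_3$, the Dynkin diagrams give
$$
\renewcommand{\arraystretch}{1.3}
\begin{array}{c|cccccc}
&B_m&D_m&E_6&E_7&E_8&F_4\\\hline
h&2m&2m-2&12&18&30&12\\
h'\le&2m-4&2m-6&6&10&12&3\\
\kappa\le&m-\frac32&m-\frac52&\frac73&\frac{11}4&\frac{13}9&\frac89
\end{array}
$$
and every entry in the last row is below $\kappa_G$. For $A_2\subset B_3$ we have $|\gamma^1|^2\le\frac23$, so $\kappa\le\frac13\cdot\frac13+\frac83\cdot\frac23<\frac52$.

\smallskip\noindent\emph{Case 4: type $G_2$.}
If $\Psi=\emptyset$, then $(z,x)=(4,5)$. If $\Psi$ has rank one, then $z\le3$ and $x\ge4$. If $\Psi=\Phi^+$, then $z=0$. Thus $z\le\frac45x$ in all cases.
\end{proof}

\end{document}
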